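\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Uniqueness above the de Almeida--Thouless line\\ for finite-range spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Edwards--Anderson spin glasses on $\Z^d$ at the scales predicted by mean-field theory. For interactions of large but finite range, we prove that the Gibbs state is almost surely unique, with exponential decay of correlations and bounded spin-glass susceptibility, when the external field exceeds $(1+\eps)\beta\sqrt{2\log\beta}+O(1)$. This is the de Almeida--Thouless line to leading order at low temperature. The constant is sharp: below $(1-\eps)\beta\sqrt{2\log\beta}$, the susceptibility is at least of the order of the interaction volume. For the nearest-neighbor model with unit couplings, we prove uniqueness in every external field at all temperatures above $C\sqrt d$, where earlier criteria require a temperature of order $d$. Both uniqueness results follow from a local version of the sparse spectral width condition of Paliy and Sohn (2026).
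\end{abstract}

\section{Introduction}

The Edwards--Anderson (EA) model~\cite{EA75} is the Ising model on $\Z^d$ with independent symmetric random couplings. Much of what is believed about it comes from its mean-field counterpart, the Sherrington--Kirkpatrick (SK) model. There, the paramagnetic phase is predicted to end at the de Almeida--Thouless (AT) line~\cite{AT78}, on which the field at inverse temperature $\beta$ is
\[
h_{\mathrm{AT}}(\beta)=(1+o(1))\,\beta\sqrt{2\log\beta},\qquad \beta\to\infty .
\]
Whether a spin-glass phase survives below this line in finite dimensions has been debated for decades~\cite{FH88}. Above the line one expects a paramagnet, but this side of the phase diagram has also lacked a proof. More precisely, if each spin interacts with a large but fixed number of others, is the Gibbs state unique where mean-field theory predicts it to be?

Several classical results give uniqueness for disordered Ising models~\cite{FI84,BD86,DKP95,New97}. They use only the absolute values of the couplings. With $D$ neighbors and couplings of size $\beta/\sqrt D$, such criteria need $\beta=O(D^{-1/2})$, or a field that grows with $D$. Fr\"ohlich and Zegarli\'nski~\cite{FZ87} exploited the random signs at high temperature. They obtained uniqueness in a weak sense, for boundary conditions chosen independently of the couplings; this can differ from uniqueness of the Gibbs state~\cite{GNS93}. As the interaction range tends to infinity, the free energy and local overlaps are known to approach those of the SK model~\cite{Bov98,GT03,FT04}. These limit theorems do not control a fixed model at distances much larger than its range.

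In this paper, we answer the question to leading order at low temperature. For an integer $L\ge1$, write $i\sim j$ if $0<\|i-j\|_\infty\le L$, and let $D=(2L+1)^d-1$ be the degree of this graph. The \emph{spread-out EA model} has couplings
\begin{equation}\label{eq:model}
J=\beta W,\qquad W_{ij}=\frac{g_{ij}}{\sqrt D}\,\1_{\{i\sim j\}},
\end{equation}
where the $g_{ij}=g_{ji}$ are independent standard Gaussians. For a field $h\in\R^{\Z^d}$, a finite set $\Lambda$ and a boundary condition $\tau\in\{\pm1\}^{\Lambda^c}$, set
\[
\mu_\Lambda^\tau(\sigma)\propto\exp\bigg(\sum_{\{i,j\}\cap\Lambda\ne\varnothing}J_{ij}\sigma_i\sigma_j+\sum_{i\in\Lambda}h_i\sigma_i\bigg),\qquad \sigma=\tau\ \text{on }\Lambda^c .
\]
A Gibbs state is a measure on $\{\pm1\}^{\Z^d}$ with these conditional laws. For $A\subseteq\Lambda$, let $\Delta(A,\Lambda)$ be the largest total variation distance between the marginals of $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$ on $A$. The maximum is over all $\tau,\tau'$, so the boundary conditions may depend on $J$.

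We also consider the model with a constant field on the torus $(\Z/n\Z)^d$, where $n\ge3L$ is a multiple of $L$. With $\langle\cdot\rangle$ denoting its Gibbs average, the \emph{spin-glass susceptibility} is
\[
\chi_n:=\sum_j\E\big[C_{0j}^2\big],\qquad C_{ij}:=\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle .
\]

\begin{theorem}\label{thm:AT}
Fix $d\ge1$ and $\eps\in(0,1/2]$. There are $\beta_0,h_0>0$, depending only on $d,\eps$, such that the following hold for the spread-out EA model with $\beta>0$ and constant field $h\ge0$, whenever $L\ge L_0(d,\eps,\beta,h)$.
\begin{itemize}
\item[(a)] If $h\ge(1+\eps)\beta\sqrt{2\log^+\beta}+h_0$, then almost surely there is exactly one Gibbs state. Moreover, $\limsup_n\chi_n\le100$, and for all finite $A\subseteq\Lambda$,
\begin{equation}\label{eq:AT-decay}
\E\,\Delta(A,\Lambda)\le C_d|A|(L\log L)^d\exp\bigg(-\frac{c_d\dist_\infty(A,\Lambda^c)}{L\log L}\bigg),
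\end{equation}
where $\dist_\infty$ is the $\ell^\infty$ distance and $C_d,c_d>0$ depend only on $d$.
\item[(b)] If $\beta\ge\beta_0$ and $h\le(1-\eps)\beta\sqrt{2\log\beta}$, then $\chi_n\ge cL^d$ for all $n$, where $c=c(d,\beta,h)>0$.
\end{itemize}
\end{theorem}

Thus the susceptibility changes from order one to at least order $L^d$ at $h=(1+o(1))h_{\mathrm{AT}}(\beta)$. Part~(b) does not assert non-uniqueness, and it holds even for $d=1$. It is in line with the local replica symmetry breaking suggested by~\cite{FT04,Ton02}. The main content of the theorem is part~(a). We do not locate the threshold exactly at a fixed $\beta$.

\subsection{Uniqueness under a local sparse spectral condition}

Our starting point is the work of Paliy and Sohn~\cite{PS26} on Ising measures conditioned on a \emph{core} of large magnetization. Two samples from the core disagree on a small set, and on that set the method of duplicate variables removes the external field. A spectral condition is therefore needed only for small principal submatrices of $J$, which is their \emph{sparse spectral width} condition. Combining it with a drift toward the core, they prove rapid mixing for the SK model when $h\ge C(1+\beta\sqrt{\log(1+\beta)})$. Related mean-field results appear in~\cite{BER26,KSTZ26}.

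On $\Z^d$, no condition of this form can hold globally. Every local pattern of couplings occurs somewhere, and so does every local pattern of spins. We therefore impose the condition inside a single ball, and only with high probability.

In this subsection, $\sim$ is any translation-invariant, locally finite graph on $\Z^d$, and the couplings $J_{ij}$ on its edges are i.i.d. Write $\dist$ for the graph distance, $\Lambda_r(v)$ for the ball of radius $r$ around $v$, and $\Lambda_r=\Lambda_r(0)$. Let $J_S$ be the principal submatrix on $S$, and let $\|\cdot\|$ denote the operator or Euclidean norm. Fix a translation-invariant family $\cH$ of fields. For two configurations $X,X'$, let $B:=\{i:X_i\ne X_i'\}$, and define
\[
\varrho_\ell(v):=\sup_{h\in\cH}\ \max_{\tau,\tau'}\ \mu^\tau_{\Lambda_{2\ell}(v)}\otimes\mu^{\tau'}_{\Lambda_{2\ell}(v)}\Big(\big\|J_{B\cap\Lambda_\ell(v)}\big\|>\tfrac1{10}\Big).
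\]
This is a function of the couplings on the edges meeting $\Lambda_{2\ell}(v)$.

\begin{theorem}\label{thm:criterion}
Suppose that, for some integer $\ell$, the growth condition
\begin{equation}\tag{H1}\label{H1}
32\,|\Lambda_{5\ell}|^{3/2}\le2^\ell
\end{equation}
and the local sparse spectral condition
\begin{equation}\tag{H2}\label{H2}
\E\,\varrho_\ell(0)\le\frac1{4|\Lambda_{5\ell}|}
\end{equation}
hold. Then, for all finite $A\subseteq\Lambda$,
\[
\E\Big[\sup_{h\in\cH}\Delta(A,\Lambda)\Big]\le8\,|A|\,|\Lambda_{5\ell}|\;2^{-\dist(A,\Lambda^c)/(5\ell)} .
\]
In particular, almost surely, there is exactly one Gibbs state for every $h\in\cH$.
\end{theorem}

A growth condition is needed. On a regular tree with symmetric $\pm$ couplings, the signs can be gauged away, so cancellations do not help uniqueness in zero field.

\subsection{The nearest-neighbor model in high dimensions}

The usual EA model is~\eqref{eq:model} on the nearest-neighbor graph, with $D=2d$. For couplings of unit size, its temperature is $T=\sqrt{2d}/\beta$. Mean-field theory predicts a critical temperature $(1+o(1))\sqrt{2d}$ as $d\to\infty$; see, e.g.,~\cite{GMY90}. The uniqueness criteria cited above require $T$ of order $d$, which is the critical scale of the ferromagnet. Our next result reaches the predicted order.

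\begin{theorem}\label{thm:nn}
There is a universal constant $\beta_*>0$ such that the following holds for every $d\ge1$ and $\beta\le\beta_*$. In the nearest-neighbor EA model, with standard Gaussian or uniform $\pm1$ variables $g_{ij}$,
\[
\E\Big[\sup_{h\in\R^{\Z^d}}\Delta(A,\Lambda)\Big]\le8\cdot550^d\,|A|\;2^{-\dist(A,\Lambda^c)/(100d)}
\]
for all finite $A\subseteq\Lambda$. In particular, almost surely, the Gibbs state is unique for all external fields simultaneously.
\end{theorem}

To our knowledge, this is the first uniqueness result for this model at temperatures $o(d)$. At the analogous scale, Liu, Mohanty, Rajaraman, and Wu~\cite{LMRW24} proved rapid mixing on sparse Erd\H{o}s--R\'enyi graphs, using their tree-like structure. We do not obtain the predicted constant $\beta_*=1$, nor an analog of Theorem~\ref{thm:AT} for the nearest-neighbor model.

\section{Proof overview}\label{sec:overview}

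This section proves Theorem~\ref{thm:criterion} from two deterministic estimates, whose proofs are in Section~\ref{sec:decay}. We then derive Theorem~\ref{thm:AT}-(a) from Proposition~\ref{prop:core}, which is proved in Section~\ref{sec:core}. Theorems~\ref{thm:AT}-(b) and~\ref{thm:nn} are proved in Section~\ref{sec:applications}.

\subsection{Proof of the uniqueness criterion}

Let $V\subset\Z^d$ be finite, and let $K$ be a symmetric matrix on $V$ supported on the edges of the graph. For $a\in\R^V$, write
\[
\nu_a(s)\propto\exp\big(\tfrac12\langle s,Ks\rangle+\langle a,s\rangle\big),\qquad s\in\{\pm1\}^V,
\]
and let $m(a)$ be its mean. The first estimate says that a spectral condition gives spatial decay in $\ell^2$.

\begin{lemma}\label{lem:spectral}
Suppose $\|K\|\le1/5$ and $a-a'$ is supported on $S$. Then, for every $k\ge0$,
\[
\bigg(\sum_{i:\,\dist(i,S)\ge k}\big(m_i(a)-m_i(a')\big)^2\bigg)^{1/2}\le2^{1-k}\|a-a'\| .
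\]
In particular, $\|\Cov(\nu_a)\|\le2$ for every $a$.
\end{lemma}

The second estimate allows the spectral condition to fail in places. Fix $\ell\ge2$, and for $v\in\Z^d$ put
\[
\eta_K(v):=\begin{cases}\eta:=8\cdot2^{-\ell}|\Lambda_\ell|^{1/2}&\text{if }\|K_{V\cap\Lambda_\ell(v)}\|\le1/5,\\ 1&\text{otherwise.}\end{cases}
\]
A \emph{chain} is a sequence $(v_0,\dots,v_m)$, $m\ge0$, in which consecutive points are at distance exactly $5\ell$ and any two points are at distance at least $5\ell$.

\begin{proposition}\label{prop:chain}
Let $A\subseteq V'\subseteq V$ and $\xi,\xi'\in\{\pm1\}^{V\setminus V'}$. For every $a$, the total variation distance between the marginals of $\nu_a(\cdot\mid\xi)$ and $\nu_a(\cdot\mid\xi')$ on $A$ is at most
\[
\sum_{(v_0,\dots,v_m)}\ \prod_{k=0}^{m-1}\eta_K(v_k).
\]
The sum is over chains such that $v_0\in V\setminus V'$ has a neighbor in $V'$, the points $v_1,\dots,v_m$ lie in $V'$, and $\dist(v_m,A)\le5\ell$.
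\end{proposition}

We apply this proposition to the disagreement set of two samples, rather than to the original model. Let $X\sim\mu_\Lambda^\tau$ and $X'\sim\mu_\Lambda^{\tau'}$ be independent, with disagreement set $B\subseteq\Lambda$. Write $X=(w,s)$ and $X'=(w,-s)$, with $w\in\{\pm1\}^{\Lambda\setminus B}$ and $s\in\{\pm1\}^B$. When the two Hamiltonians are added, the field $h$ on $B$ cancels, and so do the couplings between $B$ and $\Lambda\setminus B$. Hence
\begin{equation}\label{eq:duplicate}
\P(s\mid B,w)\propto\exp\Big(\tfrac12\langle s,2J_Bs\rangle+\big\langle J_{B,\Lambda^c}(\tau-\tau'),s\big\rangle\Big).
\end{equation}
This is the duplicate-variable identity of Percus and Lebowitz~\cite{Per75,Leb74}, used as in~\cite{PS26}. It is an Ising model on $B$ with $K=2J_B$, whose field vanishes at sites with no neighbor in $\Lambda^c$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
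Condition~\eqref{H1} implies $\ell\ge5$ and $\eta\le1/(4|\Lambda_{5\ell}|)$. Put $R:=\dist(A,\Lambda^c)$ and
\[
\Lambda':=\{v:\dist(v,\Lambda^c)\ge2\ell+2\}.
\]
We may assume $A\subseteq\Lambda'$, since otherwise the claimed bound exceeds $1$.

Fix $J,h,\tau,\tau'$ and a function $F$ of the spins in $A$ with values in $[0,1]$. Condition on $B$, on $w$, and on $s_{B\setminus\Lambda'}=\xi$. The law~\eqref{eq:duplicate} has no field on $V':=B\cap\Lambda'$. Thus the law of $-s_{V'}$ given $\xi$ equals the law of $s_{V'}$ given $-\xi$. The conditional expectation of $F(X)-F(X')$ is therefore at most the total variation distance on $A\cap B$ between the boundary conditions $\xi$ and $-\xi$. Proposition~\ref{prop:chain} gives
\begin{equation}\label{eq:pair-chain}
\mu_\Lambda^\tau(F)-\mu_\Lambda^{\tau'}(F)\le\sum_{(v_0,\dots,v_m)}\mu_\Lambda^\tau\otimes\mu_\Lambda^{\tau'}\bigg(\prod_{k<m}\eta_{2J_B}(v_k)\bigg).
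\end{equation}
Here we have enlarged the sum to all chains with $\dist(v_0,\Lambda^c)=2\ell+1$, with $v_1,\dots,v_m\in\Lambda'$, and with $\dist(v_m,A)\le5\ell$.

For each such chain, the balls $\Lambda_{2\ell}(v_k)$ are disjoint subsets of $\Lambda$ with no edges between them. Condition on both samples outside these balls. The balls become independent, so the summand in~\eqref{eq:pair-chain} is at most $\prod_{k<m}(\eta+\varrho_\ell(v_k))$. This bound does not depend on $h,\tau,\tau'$ or $F$. Its factors depend on disjoint sets of couplings, so by~\eqref{H2} its expectation is at most $(2|\Lambda_{5\ell}|)^{-m}$.

Counting backward from $v_m$, there are at most $|A||\Lambda_{5\ell}|^{m+1}$ chains with $m$ steps, and each satisfies $R\le5\ell(m+2)$. Hence
\[
\E\Big[\sup_{h\in\cH}\Delta(A,\Lambda)\Big]\le|A||\Lambda_{5\ell}|\sum_{m\ge R/(5\ell)-2}2^{-m}\le8|A||\Lambda_{5\ell}|\,2^{-R/(5\ell)}.
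\]
Any two Gibbs states differ on $A$ by at most $\Delta(A,\Lambda)$ for every $\Lambda\supseteq A$. Letting $\Lambda\uparrow\Z^d$ proves uniqueness.
\end{proof}

\subsection{Uniqueness and bounded susceptibility above the line}

In the spread-out model, a set of local density $\alpha$ carries couplings of norm $O(\beta\sqrt{\alpha\log(e/\alpha)})$. To verify~\eqref{H2}, we thus need $B$ to have local density somewhat below $\beta^{-2}$. The core in~\cite{PS26} is centered at the all-plus configuration. On the AT line, however, the minus spins have density $\beta^{-1+o(1)}$, and that choice would lose a factor $\sqrt2$ in the field. We center the core at a local ground state instead. Very few spins of the ground state are cheap to flip, and this gives a drift toward it from any boundary condition.

\begin{proposition}\label{prop:core}
Under the assumptions of Theorem~\ref{thm:AT}-(a), with $\cH$ consisting of the constant field $h$,
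\[
\E\,\varrho_\ell(0)\le\exp(-L^{d/3})\qquad\text{for every integer }\ell\text{ with }\log L\le\ell\le(\log L)^4 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:AT}-(a)]
Take $\ell=\lceil3d\log L\rceil$. Since $|\Lambda_{5\ell}|=(10\ell L+1)^d$, condition~\eqref{H1} holds for large $L$, and Proposition~\ref{prop:core} gives~\eqref{H2}. Theorem~\ref{thm:criterion} yields uniqueness and~\eqref{eq:AT-decay}.

To bound $\chi_n$ for large $n$, put $\ell_1:=\lfloor(\log L)^4\rfloor$, $R:=\lfloor\ell_1/2\rfloor$, and $A:=\Lambda_R$. Suppose first that $k:=\dist(0,j)>R$ on the torus. The ball $\Lambda_{\lfloor k/3\rfloor}$ and its neighbors embed in the torus, and conditioning on the spins outside this ball gives $|C_{0j}|\le2\Delta(\{0\},\Lambda_{\lfloor k/3\rfloor})$. Since $|C_{0j}|\le1$,
\[
\sum_{j\notin A}\E C_{0j}^2\le\sum_{k>R}(3kL)^d\cdot16\,|\Lambda_{5\ell}|\,2^{-k/(15\ell)}\le1
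\]
for large $L$.

For the remaining terms, take independent samples $X,X'$ on the torus and put $s:=(X-X')/2$. For a unit vector $u$ supported on $A$, we have $\Var(u\cdot\sigma)=2\langle(u\cdot s)^2\rangle$. Condition on $B$, on the common spins, and on $s$ outside $\Lambda_{\ell_1-1}$. Suppose that $\|J_{B\cap\Lambda_{\ell_1}}\|\le1/10$. By~\eqref{eq:duplicate} and Lemma~\ref{lem:spectral}, the conditional covariance of $s$ has norm at most $2$. Comparing with zero field, the same lemma shows that the conditional mean of $s_A$ has norm at most $2^{2-R}|\Lambda_{\ell_1}|^{1/2}\le1$. The conditional second moment of $u\cdot s$ is then at most $3$, and it is always at most $|A|$. Therefore, the matrix $C_A=(C_{ij})_{i,j\in A}$ has norm at most $6+2|A|\varrho_{\ell_1}(0)$, and
\[
\sum_{j\in A}\E C_{0j}^2\le\E\|C_A\|^2\le72+8|A|^2\,\E\varrho_{\ell_1}(0)\le73
\]
by Proposition~\ref{prop:core}.
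\end{proof}

\section{Decay of influence under a spectral condition}\label{sec:decay}

This section proves Lemma~\ref{lem:spectral} and Proposition~\ref{prop:chain}. For the lemma, we combine the Gaussian representation of Bauerschmidt and Bodineau~\cite{BB19} with a synchronous coupling.

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
Put $M:=K+I/4$, so that $0\prec M\preceq I/2$. Consider the law on $\{\pm1\}^V\times\R^V$ proportional to $\exp(-\frac12\langle\varphi,M^{-1}\varphi\rangle+\langle a+\varphi,s\rangle)$. Its $s$-marginal is $\nu_a$, so $m(a)=\E\tanh(a+\varphi)$, with $\tanh$ applied coordinatewise. Its $\varphi$-marginal is stationary for the Langevin diffusion
\[
d\varphi_t=\big(-\varphi_t+M\tanh(a+\varphi_t)\big)\,dt+\sqrt{2M}\,d\mathsf B_t .
\]
Run stationary versions $\varphi_t,\varphi_t'$ for the fields $a,a'$ with the same Brownian motion $\mathsf B$. Set
\[
u_t:=(a+\varphi_t)-(a'+\varphi_t'),\qquad w_t:=\tanh(a+\varphi_t)-\tanh(a'+\varphi_t').
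\]
Then $|w_t|\le\min\{2,|u_t|\}$ coordinatewise, and
\[
\frac{du_t}{dt}=-u_t+(a-a')+Mw_t .
\]
Let $P_k$ be the projection onto the sites at distance at least $k$ from $S$, and let $b_k:=\limsup_{t\to\infty}\|P_ku_t\|$. This is finite because $w_t$ is bounded. The differential equation gives $b_0\le\|a-a'\|+b_0/2$. For $k\ge1$, we have $P_k(a-a')=0$ and $P_kM=P_kMP_{k-1}$, so $b_k\le b_{k-1}/2$. Thus $b_k\le2^{1-k}\|a-a'\|$ almost surely.

Since $m(a)-m(a')=\E w_t$ for every $t$, Jensen's inequality and the reverse Fatou lemma prove the first claim. The second follows from the case $k=0$, as $\Cov(\nu_a)$ is the derivative of $m$ at $a$.
\end{proof}

For the proposition, we follow a disagreement from sphere to sphere. Similar recursions appear in disagreement percolation~\cite{BM94} and in the local couplings of~\cite{CLMM23}. We pin each ball after crossing it, so the recursion never returns to the same defect.

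\begin{proof}[Proof of Proposition~\ref{prop:chain}]
For $V\setminus V'\subseteq U\subseteq V\setminus A$ and $v\in U$, let $I(U,v)$ be the largest total variation distance on $A$ between two pinnings of $U$ that differ only at $v$. Changing $\xi$ into $\xi'$ one site at a time bounds the required distance by $\sum_{v_0}I(V\setminus V',v_0)$. Only sites $v_0$ with a neighbor in $V'$ contribute. We claim that, if $\dist(v,A)>5\ell$, then
\begin{equation}\label{eq:recursion}
I(U,v)\le\eta_K(v)\sum_{z\in S}I\big(U\cup(V\cap\Lambda_{5\ell}(v)),z\big),\qquad S:=\{z\in V\setminus U:\dist(v,z)=5\ell\}.
\end{equation}
Iterate this inequality until a point comes within distance $5\ell$ of $A$, and then use $I\le1$. Each new point lies outside the previously pinned balls, so the resulting sequences are chains, and the proposition follows.

To prove~\eqref{eq:recursion}, fix a pinning of $U\setminus\{v\}$. Let $\bar\nu$ be the resulting measure, and let $\nu^\pm:=\bar\nu(\cdot\mid s_v=\pm1)$. Given $s_S$, the law on $A$ does not depend on the spins strictly inside the sphere of radius $5\ell$. Any two of these conditional laws differ by at most the sum in~\eqref{eq:recursion}. It thus suffices to show that the marginals of $\nu^+$ and $\nu^-$ on $S$ are within distance $\eta_K(v)$. By the Markov property, we may replace $S$ by $S_0:=\{z\in V\setminus U:\dist(v,z)=\ell\}$. We may also assume that $\|K_{V\cap\Lambda_\ell(v)}\|\le1/5$ and $\eta<1$.

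Let $p(\zeta):=\bar\nu(s_v=+1\mid s_{S_0}=\zeta)$. The measures $\nu^\pm$ do not depend on the field at $v$, so we choose that field to make $p(\zeta_0)=1/2$ for one fixed $\zeta_0$. Changing $\zeta_0$ to $\zeta$ changes the fields in $\Lambda_{\ell-1}(v)$ only at distance $\ell-1$ from $v$, by a vector of norm at most $\frac25|\Lambda_\ell|^{1/2}$. Lemma~\ref{lem:spectral} gives $|p(\zeta)-1/2|\le\eta/8$. Writing $\bar p:=\bar\nu(s_v=+1)$, Bayes' rule yields
\[
\frac12\sum_\zeta|\nu^+(\zeta)-\nu^-(\zeta)|=\frac12\sum_\zeta\bar\nu(\zeta)\frac{|p(\zeta)-\bar p|}{\bar p(1-\bar p)}\le\frac{\eta/8}{1/4-1/64}\le\eta . \qedhere
\]
\end{proof}

\section{A core around the ground state}\label{sec:core}

This section proves Proposition~\ref{prop:core}. Put $N:=L^d$, and partition $\Z^d$ into blocks $Q_x:=Lx+\{0,\dots,L-1\}^d$. Write $|x|$ for the $\ell^\infty$ norm of a block index. Any two sites of a block are adjacent, and all neighbors of $Q_x$ lie in the $3^d$ blocks $Q_y$ with $|y-x|\le1$. Also, $2N\le D\le3^dN$. A number is \emph{dyadic} if it equals $2^{-j}$ for an integer $j\ge0$.

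\begin{lemma}\label{lem:gaussian}
Let $\alpha,\rho\in(0,1]$ and $|x-y|\le1$.
\begin{itemize}
\item[(a)] With probability at least $1-2e^{-\alpha N}$, all $S\subseteq Q_x$ and $T\subseteq Q_y$ with $|S|,|T|\le\alpha N$ satisfy
\[
\|W_{S,T}\|\le8\sqrt{\alpha\log(e/\alpha)} .
\]
\item[(b)] With probability at least $1-2e^{-\rho N}$, all $T\subseteq Q_x$ with $|T|\ge\rho N$ satisfy
\[
\sum_{i\in T}(W\1)_i\ge-|T|\sqrt{2\log(1/\rho)+10}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For unit vectors $u,v$, the Gaussian variable $\langle u,Wv\rangle$ has variance at most $2/D\le1/N$. There are at most $(e/\alpha)^{2\alpha N}$ pairs of sets of size $\lfloor\alpha N\rfloor$. For each pair, the norm is at most twice the maximum of $|\langle u,Wv\rangle|$ over two $1/4$-nets of size at most $9^{\alpha N}$. The failure probability in~(a) is therefore at most
\[
2(9e/\alpha)^{2\alpha N}e^{-8\alpha N\log(e/\alpha)}\le2e^{-\alpha N}.
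\]
For~(b), let $|T|=k$ and $\gamma:=k/N\ge\rho$. The sum has variance at most $k(1+\gamma)$, and there are at most $(e/\gamma)^k$ such sets. Since $(1+\gamma)(2+\log(1/\gamma))\le\log(1/\rho)+5$, the sets of size $k$ contribute at most $e^{-k}$ to the failure probability.
\end{proof}

\subsection{Choice of parameters}

We choose $\beta_0$ large in terms of $d,\eps$, and then $h_0$ large in terms of $d,\eps,\beta_0$. Finally, $L$ is large in terms of all other parameters. Put
\[
\theta:=\frac h\beta,\qquad b:=\max\{\beta,\beta_0\},\qquad\kappa:=\frac{\eps\theta}3,\qquad C_1:=2+64\cdot9^d,
\]
and let $\delta=2^{-r}$ be the dyadic number in $[b^{-2-\eps/2},2b^{-2-\eps/2})$. Define
\[
\rho:=\begin{cases}b^{-3}&\text{if }\theta\ge4\sqrt{\log b},\\ b^{-1-\eps}&\text{otherwise.}\end{cases}
\]
By the choice of $h_0$, the first case occurs whenever $\beta\le\beta_0$. In the second case, $b=\beta$ and $\theta\ge(1+\eps)\sqrt{2\log\beta}$. The quantity $\sqrt{2\log(1/\rho)+10}$ is at most $3\sqrt{\log b}$ in the first case, and at most $(1+\eps/2)\sqrt{2\log\beta}$ in the second. In both cases,
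\begin{equation}\label{eq:margin}
\theta-\sqrt{2\log(1/\rho)+10}\ge\kappa,\qquad\kappa\ge\frac\eps3\sqrt{\log\beta_0}.
\end{equation}
In particular, $\kappa$ exceeds any given constant depending on $d$. For dyadic $\alpha\in[\delta,1]$, set
\[
a(\alpha):=\begin{cases}\kappa/2&\text{if }\alpha\ge4C_1\rho,\\[1mm] \dfrac{\alpha}{32e^{\theta+2}C_1\rho}&\text{otherwise.}\end{cases}
\]
We claim that
\begin{equation}\label{eq:gain}
\beta a(\alpha)\ge64\cdot3^d\beta\sqrt{\alpha\log(e/\alpha)}+\log(2e/\alpha)+1 .
\end{equation}
Suppose first that $\alpha\ge4C_1\rho$. Then $\kappa/4\ge64\cdot3^d$, which handles the first term. Moreover, $\beta\kappa/4=\eps h/12\ge\log(2e/\delta)+1$. This follows from $h\ge\beta$ when $\beta\ge\beta_0$, and from $h\ge h_0$ otherwise.

Suppose next that $\alpha<4C_1\rho$. Since $\delta\ge4C_1b^{-3}$, we are in the second case, so $e^\theta=\beta^{o(1)}$ as $\beta\to\infty$. Hence $a(\alpha)=\alpha\beta^{1+\eps-o(1)}$, and $\alpha\ge\delta$ gives
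\[
\frac{a(\alpha)}{\sqrt{\alpha\log(e/\alpha)}}\ge\beta^{3\eps/4-o(1)},\qquad\beta a(\alpha)\ge\beta^{\eps/2-o(1)}.
\]
This proves~\eqref{eq:gain} for large $\beta_0$.

\subsection{Soft spins in the ground state}

Fix $\ell$ as in Proposition~\ref{prop:core}, and let $\Lambda^*$ be the union of the blocks $Q_x$ with $|x|\le\ell+r$. For large $L$, we have $\ell\ge r+1$, so $\Lambda^*\subseteq\Lambda_{2\ell}$. Consider
\[
H(\sigma):=\tfrac12\langle\sigma,W\sigma\rangle+\theta\langle\1,\sigma\rangle .
\]
We use only differences of $H$ between configurations that disagree at finitely many sites, and these are well defined. Let $X^*$ be the almost surely unique maximizer of $H$ among configurations equal to $+1$ outside $\Lambda^*$. Define the \emph{stability} of $i\in\Lambda^*$ by
\[
\lambda_i:=X_i^*\big(\theta+(WX^*)_i\big).
\]
Maximality under single flips gives $\lambda_i\ge0$. We will use the following identity, valid for $z$ supported on $Q_x$ and $z'$ supported outside $Q_x$:
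\begin{equation}\label{eq:flip}
H(\sigma-2z-2z')-H(\sigma-2z')=-2\langle z,\theta\1+W\sigma\rangle+2\langle z,W(z+2z')\rangle .
\end{equation}

Let $\mathcal G$ be the event that Lemma~\ref{lem:gaussian}-(a) holds for all dyadic $\alpha\ge\delta$, and Lemma~\ref{lem:gaussian}-(b) holds for our choice of $\rho$, in all blocks of $\Lambda^*$. There are at most $(4\ell+1)^d$ blocks. Thus $\P(\mathcal G^c)\le e^{-cN}$ for some $c>0$ independent of $L$.

\begin{lemma}\label{lem:soft}
With probability at least $1-\exp(-N^{2/5})$, the event $\mathcal G$ holds and
\begin{equation}\label{eq:soft}
\big|\{i\in Q_x:\lambda_i\le a(\alpha)\}\big|\le\frac{\alpha N}4
\end{equation}
for every block $Q_x\subseteq\Lambda^*$ and every dyadic $\alpha\in[\delta,1]$.
\end{lemma}
\begin{proof}
We first work on $\mathcal G$. Put $y_i:=\theta+(W\1)_i$. By~\eqref{eq:margin},
\begin{equation}\label{eq:row-sums}
\sum_{i\in T}y_i\ge\kappa|T|\qquad\text{whenever }T\subseteq Q_x\subseteq\Lambda^*\text{ and }|T|\ge\rho N .
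\end{equation}
Let $T^*$ be the set of minus spins of $X^*$, and choose $x$ to maximize the size of $T_x:=T^*\cap Q_x$. Apply~\eqref{eq:flip} with $\sigma=\1$, $z=\1_{T_x}$, and $z'=\1_{T^*\setminus T_x}$. The left-hand side is nonnegative, and each block of $W$ has norm at most $8$. Therefore, $\sum_{i\in T_x}y_i\le16\cdot3^d|T_x|$. Since $\kappa>16\cdot3^d$, \eqref{eq:row-sums} shows that $T^*$ has fewer than $\rho N$ sites in every block.

For $i\notin T^*$, we have $\lambda_i=y_i-2(W\1_{T^*})_i$. So if $\lambda_i\le\kappa/2$, then $i\in T^*$, or $y_i<\kappa$, or $|(W\1_{T^*})_i|\ge\kappa/4\ge1$. In each block, the first two alternatives each hold at fewer than $\rho N$ sites. The third holds at no more than $\|(W\1_{T^*})_{Q_x}\|^2\le64\cdot9^d\rho N$ sites. Writing $Y_a:=|\{i\in Q_x:\lambda_i\le a\}|$, we obtain
\begin{equation}\label{eq:coarse}
Y_3\le Y_{\kappa/2}\le C_1\rho N\qquad\text{on }\mathcal G .
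\end{equation}
This proves~\eqref{eq:soft} when $\alpha\ge4C_1\rho$.

For smaller $\alpha$, we show that $\lambda_i$ does not concentrate near zero. We claim that, for $a\in(0,1]$ and $S\subseteq Q_x$ with $|S|=k$,
\begin{equation}\label{eq:shift}
\P(\lambda_i\le a\ \text{for all }i\in S)\le\big(2e^{\theta+2}a\big)^k\,\P(\lambda_i\le3\ \text{for all }i\in S).
\end{equation}
View $g$ as a standard Gaussian vector indexed by the edges meeting $\Lambda^*$, with density $\gamma$. Fix a configuration $\sigma$. Let $E$ and $E'$ be the events on the left and right of~\eqref{eq:shift}, each intersected with $\{X^*=\sigma\}$. For $i\in S$, let $e_i$ be the vector with entry $\sigma_i\sigma_j/\sqrt D$ on each edge $\{i,j\}$, and zero elsewhere. On $\{X^*=\sigma\}$, we have $\lambda_i=\sigma_i\theta+\langle e_i,g\rangle$. The Gram matrix $\Sigma$ of these vectors has diagonal entries $1$ and off-diagonal entries $1/D$. In particular, $I/2\preceq\Sigma\preceq2I$.

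For $u\in[0,1]^S$, put $v(u):=\sum_iu_ie_i$. Replacing $g$ by $g+v(u)$ adds
\[
\frac1D\sum_{i\in S}u_i\sum_{j\sim i}\sigma_i\sigma_j\sigma_i'\sigma_j'
\]
to $H(\sigma')$. This term is largest at $\sigma'=\sigma$, so $\sigma$ remains the unique maximizer. The vector $\lambda_S$ increases by $\Sigma u\in[0,2]^S$. Hence $E+v(u)\subseteq E'$. For $g\in E$, we also have $\langle g,v(u)\rangle\le k(1+\theta)$ and $\|v(u)\|^2\le2k$. Thus $\gamma(g)\le e^{(\theta+2)k}\gamma(g+v(u))$, and averaging over $u$ gives
\[
\P(E)\le e^{(\theta+2)k}\int_{E'}\gamma(g')\,\mathrm{Leb}\big\{u\in[0,1]^S:g'-v(u)\in E\big\}\,dg' .
\]
If $g'-v(u)\in E$, then $\lambda_S(g')-\Sigma u\in[0,a]^S$. The Lebesgue measure above is therefore at most $a^k/\det\Sigma\le(2a)^k$. Summing over $\sigma$ proves~\eqref{eq:shift}.

Now let $\alpha<4C_1\rho$, so that $a:=a(\alpha)\le1$, and take $k:=\lfloor\sqrt N\rfloor$. By~\eqref{eq:coarse} and $\P(\mathcal G^c)\le e^{-cN}$, we have $\E\binom{Y_3}k\le2(C_1\rho N)^k/k!$ for large $L$. On the other hand, $Y_a>\alpha N/4$ implies $\binom{Y_a}k\ge(\alpha N/8)^k/k!$. Summing~\eqref{eq:shift} over $S$ and applying Markov's inequality,
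\[
\P\Big(Y_a>\frac{\alpha N}4\Big)\le2\bigg(\frac{16e^{\theta+2}aC_1\rho}\alpha\bigg)^k=2^{1-k}.
\]
A union bound over the blocks and the $r+1$ values of $\alpha$ completes the proof.
\end{proof}

\subsection{Drift toward the core}

For a configuration $X$, let $F_x:=\{i\in Q_x:X_i\ne X_i^*\}$. The next lemma halves the distance to the ground state in one block, given any bound on its neighbors.

\begin{lemma}\label{lem:drift}
Assume the event in Lemma~\ref{lem:soft}. Let $|x|\le\ell+r-1$, and let $\alpha\in[\delta,1]$ be dyadic. Fix the spins outside $Q_x$, and suppose that $|F_y|\le\alpha N$ whenever $|y-x|=1$. Then the conditional Gibbs probability that $|F_x|>\alpha N/2$ is at most $2e^{-\delta N/2}$.
\end{lemma}
\begin{proof}
Fix $F\subseteq Q_x$ of size $k>\alpha N/2$. Choose the dyadic $\alpha'\ge\alpha$ with $\alpha'N/2<k\le\alpha'N$. Apply~\eqref{eq:flip} with $\sigma=X^*$, where $z$ is the restriction of $X^*$ to $F$, and $z'$ is its restriction to $\bigcup_{y\ne x}F_y$. By~\eqref{eq:soft} and $\lambda_i\ge0$,
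\[
\langle z,\theta\1+WX^*\rangle=\sum_{i\in F}\lambda_i\ge\Big(k-\frac{\alpha'N}4\Big)a(\alpha')\ge\frac k2\,a(\alpha').
\]
By Lemma~\ref{lem:gaussian}-(a),
\[
|\langle z,W(z+2z')\rangle|\le2\cdot3^d\cdot8\sqrt{\alpha'\log(e/\alpha')}\,\sqrt{k\alpha'N}\le32\cdot3^dk\sqrt{\alpha'\log(e/\alpha')} .
\]
Together with~\eqref{eq:gain}, these bounds show that the conditional probability of $\{F_x=F\}$ is at most $(2e/\alpha')^{-k}e^{-k}$ times that of $\{F_x=\varnothing\}$. There are at most $(2e/\alpha')^k$ sets of size $k$. Summing $e^{-k}$ over $k>\alpha N/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Work on the event in Lemma~\ref{lem:soft}, and let $X\sim\mu_{\Lambda_{2\ell}}^\tau$ for an arbitrary $\tau$. For $0\le j\le r$, let $E_j$ be the event that $|F_x|\le2^{-j}N$ for all $|x|\le\ell+r-j$. The event $E_0$ always holds. By Lemma~\ref{lem:drift}, $E_j\setminus E_{j+1}$ has Gibbs probability at most $2(4\ell+1)^de^{-\delta N/2}$. Hence the core event $E_r$ fails with Gibbs probability at most $2r(4\ell+1)^de^{-\delta N/2}$, uniformly in $\tau$.

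If two samples both satisfy $E_r$, then $B$ has at most $2\delta N$ sites in each block $Q_x$ with $|x|\le\ell$. These blocks cover $\Lambda_\ell$, and each interacts with at most $3^d$ blocks. Lemma~\ref{lem:gaussian}-(a) and the Schur test give
\[
\|J_{B\cap\Lambda_\ell}\|\le3^d\cdot8\beta\sqrt{2\delta\log(e/(2\delta))}\le b^{-\eps/4+o(1)}\le\frac1{10}
\]
for large $\beta_0$. Therefore,
\[
\E\varrho_\ell(0)\le e^{-N^{2/5}}+4r(4\ell+1)^de^{-\delta N/2}\le e^{-N^{1/3}} . \qedhere
\]
\end{proof}

\section{Application estimates and proofs}\label{sec:applications}

This section proves Theorems~\ref{thm:AT}-(b) and~\ref{thm:nn}. Let $\Phi$ denote the standard Gaussian distribution function.

\subsection{Large susceptibility below the line}

Here the sparse spectral bound is used in the opposite direction. Below the line, two samples disagree on a fraction much larger than $\beta^{-2}$ of the sites. If correlations were weak, these sites would carry more energy than Lemma~\ref{lem:gaussian}-(a) allows. The argument is in the spirit of the stability analysis of Palmer and Pond~\cite{PP79}.

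\begin{proof}[Proof of Theorem~\ref{thm:AT}-(b)]
Fix a large $\beta$ and put $\theta:=h/\beta$. Suppose, toward a contradiction, that $\chi_n/N\to0$ along a sequence of pairs $(L,n)$ with $L\to\infty$. Below, $o(1)$ refers to this sequence, and $c,C$ depend only on $d$. Lemma~\ref{lem:gaussian}-(a) holds on the torus with the same proof. Its exceptional events contribute $o(1)$ to the expectations below, by the Cauchy--Schwarz inequality.

Let $X,X'$ be independent samples, and let $\E$ and $\P$ include the average over them. Write
\[
m_i:=\langle\sigma_i\rangle,\qquad v_i:=1-m_i^2,\qquad\alpha_x:=|B\cap Q_x|/N,
\]
so that $\E\alpha_x=\E v_0/2$.

\medskip
\emph{A lower bound on $\E\alpha_0$.} Let $T$ be the set of minus spins of $X$, and put $p:=\P(X_0=-1)$. The local field at $0$ is $\beta(\theta+(W\1)_0-2(W\1_T)_0)$. It is nonpositive if $(W\1)_0\le-\theta-1$ and $|(W\1_T)_0|\le1/2$. By translation invariance and Lemma~\ref{lem:gaussian}-(a) with $\alpha=1$,
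\[
\E(W\1_T)_0^2=\frac1N\,\E\|(W\1_T)_{Q_0}\|^2\le Cp+o(1).
\]
Thus $p\ge\frac12\Phi(-\theta-1)-Cp-o(1)$. Since $\theta\le(1-\eps)\sqrt{2\log\beta}$, this gives $p\ge c\beta^{-1+\eps}-o(1)$ for large $\beta$.

Let $\langle\cdot\rangle'$ denote the Gibbs average with site $0$ removed. Then $m_0=\tanh\zeta$, where
\[
\zeta=h+\frac12\log\frac{\langle\exp(\sum_jJ_{0j}\sigma_j)\rangle'}{\langle\exp(-\sum_jJ_{0j}\sigma_j)\rangle'} .
\]
Condition on the couplings not incident to $0$. As a function of $(g_{0j})_{j\sim0}$, the variable $\zeta-h$ is odd and $\beta$-Lipschitz. In particular, the conditional probability $\pi$ of $\{\zeta<0\}$ is at most $1/2$. By Gaussian isoperimetry, the conditional probability of $\{0\le\zeta<1\}$ is at least
\[
\Phi\big(\Phi^{-1}(\pi)+1/\beta\big)-\pi\ge\frac{c\pi}\beta .
\]
Hence $\E v_0\ge c\,\P(\zeta<0)/\beta$. Also, $p\le\P(\zeta<0)+\E v_0$, because $(1-m_0)/2\le v_0$ when $m_0\ge0$. Combining these estimates,
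\begin{equation}\label{eq:alpha-lower}
\E\alpha_0\ge\frac{cp}\beta\ge c\beta^{-2+\eps}-o(1).
\end{equation}

\medskip
\emph{An upper bound on $\E\alpha_0$.} Direct differentiation gives $\partial C_{ij}/\partial J_{ij}=v_iv_j-C_{ij}^2$. By Gaussian integration by parts,
\[
\E[W_{ij}C_{ij}]=\frac\beta D\,\E\big[v_iv_j-C_{ij}^2\big],\qquad i\sim j .
\]
Put $U:=N^{-1}\sum_{i\in Q_0}\sum_j\E[W_{ij}C_{ij}]$. Keep only the terms $v_iv_j$ with $j\in Q_0$, and use $N^{-1}\sum_{i\in Q_0}v_i=2\langle\alpha_0\rangle$. This gives
\[
U\ge4\cdot3^{-d}\beta\,\E\big[\langle\alpha_0\rangle^2\big]-o(1).
\]
Given $J$, the covariance of $X_iX_i'$ and $X_jX_j'$ is $C_{ij}(C_{ij}+2m_im_j)$, which is at most $3|C_{ij}|$ in absolute value. The expected conditional variance of $\alpha_0$ is therefore at most $\sqrt{\chi_n/N}=o(1)$. Consequently,
\begin{equation}\label{eq:U-lower}
U\ge4\cdot3^{-d}\beta\,\E\alpha_0^2-o(1).
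\end{equation}
On the other hand, with $s:=(X-X')/2$, we have $C_{ij}=2\langle s_is_j\rangle$, so
\[
U=\frac2N\sum_{|x|\le1}\E\big[s_{Q_0}^\top W_{Q_0,Q_x}s_{Q_x}\big].
\]
Let $\alpha_*$ be the dyadic number in $[\beta^{-2+\eps/2},2\beta^{-2+\eps/2})$, and put $\omega:=\sqrt{\log(e/\alpha_*)/\alpha_*}$. Apply Lemma~\ref{lem:gaussian}-(a) at the smallest dyadic $\alpha\ge\max\{\alpha_*,\alpha_0,\alpha_x\}$. Since $\sqrt{\alpha\log(e/\alpha)}\le\omega\alpha$, we obtain
\[
|s_{Q_0}^\top W_{Q_0,Q_x}s_{Q_x}|\le8\omega(\alpha_*+2\alpha_0+2\alpha_x)\,N\sqrt{\alpha_0\alpha_x}
\]
outside the exceptional event. Thus
\begin{equation}\label{eq:U-upper}
U\le C\omega\big(\alpha_*\E\alpha_0+\E\alpha_0^2\big)+o(1).
\end{equation}
For large $\beta$, we have $C\omega\le3^{-d}\beta$. Comparing~\eqref{eq:U-lower} and~\eqref{eq:U-upper} yields
\[
(\E\alpha_0)^2\le\E\alpha_0^2\le\alpha_*\E\alpha_0+o(1).
\]
Hence $\E\alpha_0\le2\beta^{-2+\eps/2}+o(1)$, which contradicts~\eqref{eq:alpha-lower} when $\beta\ge\beta_0$.
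\end{proof}

\subsection{The nearest-neighbor model}

For $\pm1$ couplings, $W$ has norm $\sqrt{2d}$ on all of $\Z^d$, so a global spectral condition gives nothing new. However, a ball of radius $O(d)$ has only $e^{O(d)}$ sites. Such a ball is large enough for~\eqref{H1}, and small enough that $W$ typically has bounded norm on it.

We use the following bound of Bandeira and van Handel~\cite[Theorem~1.1]{BvH16}. Let $Z$ be a symmetric $n\times n$ matrix with $Z_{ij}=b_{ij}g_{ij}$, where $(g_{ij})_{i\le j}$ are independent standard Gaussians. Then, for a universal constant $C$,
\begin{equation}\label{eq:BvH}
\E\|Z\|\le C\bigg(\max_i\Big(\sum_jb_{ij}^2\Big)^{1/2}+\max_{i,j}|b_{ij}|\sqrt{\log n}\bigg).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Let $\cH$ be the family of all fields, and take $\ell=20d$. Then
\[
|\Lambda_{5\ell}|\le2^d\binom{101d}d\le(202e)^d\le550^d .
\]
Since $32\cdot550^{3/2}<2^{20}$, condition~\eqref{H1} holds.

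Suppose first that the couplings are Gaussian. By~\eqref{eq:BvH}, $\E\|W_{\Lambda_\ell}\|\le C$. The norm is a $d^{-1/2}$-Lipschitz function of $g$, so Gaussian concentration gives
\[
\E\exp\big(2d\|W_{\Lambda_\ell}\|\big)\le e^{C'd}
\]
for a universal $C'$. For $\pm1$ couplings, use $\operatorname{sign}(g)=\sqrt{\pi/2}\,\E[g\mid\operatorname{sign}(g)]$ and Jensen's inequality. As $\sqrt{\pi/2}\le2$, we obtain $\E\exp(d\|W_{\Lambda_\ell}\|)\le e^{C'd}$ in both cases. Since $\|J_{B\cap\Lambda_\ell}\|\le\beta\|W_{\Lambda_\ell}\|$ for every set $B$,
\[
\E\varrho_\ell(0)\le\P\Big(\beta\|W_{\Lambda_\ell}\|>\frac1{10}\Big)\le\exp\Big(C'd-\frac d{10\beta}\Big)\le\frac1{4\cdot550^d}
\]
whenever $\beta$ is below a universal constant $\beta_*$. This verifies~\eqref{H2}, and Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
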